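\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{thmCB}{Theorem CB}
\newtheorem*{thmD}{Theorem D}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand\X{{\mathfrak X}}
\newcommand\Ess{{\mathcal E}}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\begin{document}

\title[Degeneracy locus formulas for tractable elements]
{Degeneracy locus formulas for tractable signed permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the signed permutations whose symplectic and odd orthogonal degeneracy loci can be defined by nested rank conditions in such a way that the flagged theta polynomial of the conditions is the class of the locus. These tractable elements include the amenable elements of Tamvakis and their inverses, and their number has a larger exponential growth rate. We prove a similar theorem for flagged eta polynomials. It shows that the known type D formula fails for some amenable elements, and gives the condition that should replace properness.
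\end{abstract}

\maketitle

\section{Introduction}

Two isotropic flags in a symplectic or orthogonal vector bundle determine one degeneracy locus for each signed permutation. Chern class formulas for all of these loci were found by Tamvakis \cite{T1}, as sums of products of simpler polynomials. For certain loci a single raising operator expression suffices. The basic examples are Kazarian's Pfaffians \cite{K} and the theta and eta polynomials of Buch, Kresch, and Tamvakis \cite{BKT1,BKT2}, together with their double versions \cite{IM,TW,T2}.

The closest earlier work is in two papers. Tamvakis \cite{T3} defined amenable Weyl group elements and gave flagged theta and eta polynomials for their loci. Anderson and Fulton \cite{AF1} gave formulas of the same form for loci defined by `triples', and Lambert \cite{L} studied the associated theta-vexillary signed permutations. The hypotheses in \cite{T3,AF1} are sufficient conditions, and in both papers the bundles taken from the first flag are isotropic.

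Here we allow coisotropic bundles from both flags, and obtain a necessary and sufficient condition. Taking orthogonal complements turns each rank condition into an equivalent one, so a single nested sequence of conditions can encode two sequences which are not nested in each other. The only obstruction to the formula is that the two sequences may impose the same equation twice, in a way that the denominator of the raising operator does not correct. We call this a collision.

Our proofs use neither divided differences nor resolutions of singularities. We restrict the raising operator expression to the torus fixed points by iterated residues, a method used for push-forwards in \cite{Z}, and recognize a Schubert class by its support and degree, as in \cite{KT}. In type D the Euler class corrections of \cite{K,T2,AF1} appear as residues at the origin.

\medskip

To state the results, let $E\to\X$ be a symplectic or orthogonal bundle of rank $2n$ or $2n+1$ on a smooth complex variety. Let $E_\bullet$ and $F_\bullet$ be complete flags in $E$, indexed by rank and closed under orthogonal complements. For $-n\le a\le n$ put $E(a):=E_{n+a}$, except that $E(a):=E_{n+a+1}$ if the rank is odd and $a>0$. Define $F(b)$ in the same way. In the orthogonal cases cohomology has rational coefficients.

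Order the plane componentwise, and call the integer points of $[-n,n]^2$ \emph{lattice points}. Put $\wh{i}:=i-\frac12\operatorname{sgn}(i)$. The \emph{dots} of a signed permutation $w\in W_n$ are the $2n$ points $\pm(-\wh{i},\wh{w_i})$. Let $r_w(t)$ be the number of dots $p<t$, and let $s(w)$ be the number of negative entries of $w$. In the Bruhat order, $v\ge w$ if and only if $r_v\ge r_w$ \cite[Sec.~8.1]{BB}. The Schubert variety $X_w$ is the closure of the cell where
\[
\dim(E(a)\cap F(b))=r_w(a,b)\quad\text{for all }a,b
\]
(in odd rank, add $1$ to the right side when $a,b>0$). Its pullback is the degeneracy locus $\X_w\subset\X$, which we assume has the expected codimension.

A \emph{nested system} $\tau$ consists of lattice points $t^1\le\cdots\le t^d$ and integers $0=k^0<k^1<\cdots<k^d=\ell$. An element $v\in W_n$ \emph{satisfies} $\tau$ if $r_v(t^i)\ge k^i$ for all $i$, and $\tau$ \emph{defines} $w$ if it is satisfied exactly by the elements $v\ge w$. For $k^{i-1}<j\le k^i$, write $t_j=(a_j,b_j):=t^i$ and $k_j:=k^i$. Set
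\begin{equation}\label{data}
\begin{gathered}
D:=\{(i,j)\mid i<j,\ t_i+t_j\le 0\},\\
\la_j:=k_j-a_j-b_j-\#\{i\mid (i,j)\in D\},
\end{gathered}
\end{equation}
and $c(j):=c(E-E(a_j)-F(b_j))$. The \emph{flagged theta polynomial} of $\tau$ is
\[
\Theta_\tau:=R^D\,c(1)_{\la_1}\cdots c(\ell)_{\la_\ell},\qquad
R^D:=\prod_{i<j}(1-R_{ij})\prod_{(i,j)\in D}(1+R_{ij})^{-1},
\]
where $R_{ij}$ raises the $i$th subscript and lowers the $j$th by one. This is the form of the expressions in \cite{T3,AF1}, with $-a$ and $b$ as the right and left flags. Here $a_j$ may be positive and $\la$ need not be a partition.

Fulton's essential set \cite{F1} was adapted to signed permutations by Anderson \cite{A}. We use it in the form of a set $\Ess(w)=-\Ess(w)$ of lattice points, recalled in Section \ref{corners}.

\begin{defn}\label{tract}
A \emph{spine} of $w$ is a chain $A$ with $A\cup -A=\Ess(w)$. Dots $p$ and $p'$, possibly equal, \emph{collide} along $A$ if there are $e,f,e',f'\in A$ with
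\[
p<f<-p',\quad p'<f'<-p,\quad p\not<e,\quad p'\not<e',\quad e+e'\not\le0 .
\]
We call $w$ \emph{tractable} if it has a spine along which no two distinct dots collide, and \emph{strictly tractable} if it has a spine with no collisions at all.
\end{defn}

Proposition \ref{split} gives a more pictorial description.

\begin{thmCB}
The following conditions on $w\in W_n$ are equivalent.

\smallskip\noindent
{\em (a)} The element $w$ is tractable.

\smallskip\noindent
{\em (b)} There is a nested system $\tau$ defining $w$ such that $[\X_w]=\Theta_\tau$ for all symplectic bundles.

\smallskip\noindent
{\em (c)} There is a nested system $\tau$ defining $w$ such that $[\X_w]=2^{-s(w)}\Theta_\tau$ for all odd orthogonal bundles.

\smallskip\noindent
When they hold, $\tau$ can be chosen so that every $|a_j|$ is a right descent and every $|b_j|$ is a left descent of $w$.
\end{thmCB}

\begin{thm}\label{growth}
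Every amenable element of $W_n$ is strictly tractable, and so is its inverse. If $\mathsf a_n$ and $\mathsf t_n$ are the numbers of amenable and of strictly tractable elements of $W_n$, then $\limsup \mathsf t_n^{1/n}>\limsup \mathsf a_n^{1/n}$.
\end{thm}

For even orthogonal bundles we allow every $w\in W_n$, with $\dim(E_n\cap F_n)\equiv s(w)$ modulo $2$. Replacing $E_n$ or $F_n$ by the other maximal isotropic subbundle containing $E_{n-1}$ or $F_{n-1}$ changes $w$ to $ws_0$ or $s_0w$. Let $m:=\#\{j\mid t_j\le0\}$, and obtain $\wt\la$ from $\la$ by subtracting $1$ from the first $m$ parts. For $j\le m$, put
\[
\varepsilon_j:=(-1)^{s(w)}\,c_{-a_j}(E_n/E(a_j))\,c_{-b_j}(F_n/F(b_j))\quad\text{if }j=k_j,
\]
and $\varepsilon_j:=0$ otherwise. The \emph{flagged eta polynomial} of $\tau$ is
\begin{equation}\label{eta}
H_\tau:=2^{-m}\sum_{J\subset[1,m]}\Big(\prod_{j\in J}(-1)^j\varepsilon_j\Big)\,R^D_J\prod_{j\notin J}c(j)_{\wt\la_j},
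\end{equation}
where $R^D_J$ omits the factors of $R^D$ that involve an index in $J$. The sum over $J$ plays the role of the $\star$-action in \cite{T2,T3}. Call an entry $w_j$ a \emph{record} if $|w_j|<|w_i|$ for all $i<j$.

\begin{thmD}
The following conditions on $w\in W_n$ are equivalent.

\smallskip\noindent
{\em (a)} The element $w$ is strictly tractable and has at most one positive record.

\smallskip\noindent
{\em (b)} There is a nested system $\tau$ defining $w$ such that $X_w$ is the only component of maximal dimension of the locus of $\tau$ in the flag variety, and $[\X_w]=H_\tau$ for all even orthogonal bundles.
\end{thmD}

This applies to some elements which are not proper in the sense of \cite{T3}. On the other hand, the condition on records is needed even for proper elements: \cite[Thm.~D]{T3} is false as stated for $w=(4,3,\ov2,\ov1)$ (Example \ref{exD}).

The necessity statements above concern systems that define $w$, with $D$ and $\la$ given by (\ref{data}). One might hope that tractability is necessary for any identity $[\X_w]=\Theta_\tau$. Example \ref{accident} disproves this, and we do not classify the identities in which $\tau$ fails to define $w$.

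Section \ref{prelims} treats essential sets and equivariant Schubert classes, and Section \ref{ro} evaluates $\Theta_\tau$ and $H_\tau$ at the fixed points. Theorems CB and \ref{growth} are proved in Section \ref{Ctheory}, and Theorem D in Section \ref{Dtheory}. The Appendix contains three counterexamples.

\section{Preliminaries}\label{prelims}

\subsection{Corners and essential sets}\label{corners}

Write $a(x)$ and $b(x)$ for the horizontal and vertical coordinates of a point $x$. We write $x\nwarrow y$ if $a(x)<a(y)$ and $b(x)>b(y)$. Each row and column of unit squares contains one dot of $w$. Transposing the picture replaces $w$ by $w^{-1}$.

There are $r_w(a,b)-a-b$ dots greater than $(a,b)$. Hence the \emph{height}
\[
h_w(a,b):=2r_w(a,b)-a-b
\]
satisfies $h_w(-t)=h_w(t)$. It changes by $\pm1$ between neighboring lattice points, and does not depend on $w$ along the boundary of the square.

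A \emph{corner} of $w$ is an interior local maximum $t$ of $h_w$. Equivalently, the dots in the column just left of $t$ and the row just below $t$ are less than $t$, and the dots in the column just right of $t$ and the row just above $t$ are greater than $t$. If $(a,b)$ is a corner, then $|a|$ is a right descent and $|b|$ is a left descent of $w$.

A corner $g=\pm(\al,\be)$ with $\al,\be>0$ is \emph{redundant} if no dot lies between $g$ and $-g$. The other corners are \emph{essential}, and form the set $\Ess(w)$. If $g$ is redundant, then $g^*:=(-\al,\be)$ is an essential corner. Indeed, the four conditions at $g^*$ follow from those at $(-\al,-\be)$, using the central symmetry and the empty rectangle.

The next lemma is a form of the results of \cite{A}. We include a proof of the version that we need.

\begin{lemma}\label{ess}
{\em (a)} If $r_v\ge r_w$ on $\Ess(w)$, then $v\ge w$.

\smallskip\noindent
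{\em (b)} If $\tau$ defines $w$ and $e\in\Ess(w)$, then $t^i=\pm e$ and $k^i=r_w(t^i)$ for some $i$.

\smallskip\noindent
{\em (c)} For any dots $p<q$ there is an $e\in\Ess(w)$ with $p<e<q$.
\end{lemma}

\begin{proof}
(a) Suppose that $h_v(t)<h_w(t)$, and choose such a $t$ with $h_w(t)$ maximal. The inequality persists at any neighbor where $h_w$ is larger, so $t$ is a corner. It must be redundant, and we may take $t=(-\al,-\be)$. Of two opposite dots at most one lies left of $t$. Hence $r_v(t^*)-r_v(t)\le\be=r_w(t^*)-r_w(t)$, and $r_v(t^*)<r_w(t^*)$, a contradiction.

(c) Exchange the rows of $p$ and $q$, and also those of $-p$ and $-q$ if $q\ne-p$. Each exchange lowers $r_w$ by one at the lattice points between the two dots, and nowhere else. Now apply (a).

(b) Let $e=(a,b)$. We may assume that $a\le0$, and that $b\ge0$ if $a=0$. Choose dots $p<e<q$ as follows. If $b<0$, take $q<-e$, which is possible because $e$ is essential. If $e=0$, take $q=-p$. Otherwise take $p$ in the row just below $e$ and $q$ in the column just right of $e$. Among the points $(\pm a,\pm b)$, the exchange in (c) changes $r_w$ only at $\pm e$, where it lowers it by one.

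The lines with abscissae $\pm a$ and ordinates $\pm b$ cut the square into rectangles. Keeping the new number of dots in each rectangle, rearrange the dots so that they increase along every vertical and horizontal strip. There is a unique way to do so, and hence the result is centrally symmetric and gives an element $v\in W_n$. Every interior local minimum of $h_v$ is one of the points $(\pm a,\pm b)$.

Starting from any $t\neq\pm e$, walk downhill for $h_v$ until reaching such a minimum or the boundary. Along the walk $h_w-h_v$ weakly increases. Its final value is $0$, unless the walk ends at $\pm e$. In that case it is $2$, and it was $0$ one step earlier, as $e$ is a corner. Thus $r_v\ge r_w$ away from $\pm e$, and $r_v=r_w-1$ at $\pm e$. Since $w$ satisfies $\tau$ and $v$ does not, (b) follows.
\end{proof}

\begin{lemma}\label{interp}
Let $Y$ and $Z$ be nonempty sets of dots and corners. If some lattice point $t$ satisfies $y\le t\le z$ for all $y\in Y$ and $z\in Z$, then some corner does.
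\end{lemma}

\begin{proof}
Choose such a $t$ of maximal height, and let $p$ be the dot in the column just left of $t$. If $p\not<t$, then a step to the left increases the height, so it must violate an inequality $y\le t$. Then $y$ is either $p$ or a corner with $a(y)=a(t)$. In both cases $p<t$, a contradiction. The other three conditions follow in the same way.
\end{proof}

\subsection{Equivariant Schubert classes}

A Chern class formula for $[\X_w]$ holds for all bundles if and only if it holds for $[X_w]$ in the torus-equivariant cohomology of the flag variety, with $E_\bullet$ tautological and $F_\bullet$ fixed \cite{F2,G}. We work there from now on, using the following standard facts \cite{AF2}.

The fixed points are indexed by $v\in W_n$, with $s(v)$ of fixed parity in type D. Give a dot $p$ of $v$ with $b(p)=\wh{i}$ the weight $\xi_p:=y_i$, where $y_1,\ldots,y_n$ are the equivariant parameters and $y_{-i}=-y_i$. For $t=(a,b)$ we have
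\begin{equation}\label{chern}
c(E-E(a)-F(b))|_v=\prod_{q>t}(1+\xi_q)\Big/\prod_{p<t}(1+\xi_p).
\end{equation}
The classes $[X_u]$ form a basis over the polynomial ring in the $y_i$, and $[X_u]|_v=0$ unless the fixed point $v$ lies in $X_u$, which implies $v\ge u$. Put $\chi(p,p'):=-\xi_p-\xi_{p'}$. In type C,
\begin{equation}\label{diag}
[X_w]|_w=\prod_{p+p'<0}\chi(p,p'),
\end{equation}
the product over unordered pairs of dots of $w$, possibly equal. No two factors are proportional. In type B the $s(w)$ factors with $p=p'$ are halved, and in type D they are omitted.

\begin{lemma}\label{support}
If a class $\Phi$ of degree $d$ vanishes at every fixed point $v\not\ge w$, then it is a combination of the $[X_v]$ with $v\ge w$ and $\operatorname{codim}X_v\le d$.
\end{lemma}

\begin{proof}
If $X_u$ is maximal under inclusion among the Schubert varieties in the expansion of $\Phi$, then $\Phi|_u\ne0$, so $u\ge w$. The bound on codimension follows by degree.
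\end{proof}

\section{Raising operators}\label{ro}

\subsection{Restriction to fixed points}

\begin{prop}\label{loc}
For every nested system $\tau$ and fixed point $v$, we have
\begin{equation}\label{sum}
\Theta_\tau|_v=\sum_{(p_1,\ldots,p_\ell)}\ \prod_{j=1}^\ell(-\xi_{p_j})^{k_j-j}\,
\frac{\prod_{q\in Q_j}(\xi_q-\xi_{p_j})}{\prod_{p\in P_j}(\xi_p-\xi_{p_j})},
\end{equation}
where the sum is over sequences of distinct dots of $v$ with $p_j<t_j$, and
\[
P_j:=\{p<t_j\}\smallsetminus\{p_1,\ldots,p_j\},\qquad
Q_j:=\{q>t_j\}\smallsetminus\{-p_i\mid (i,j)\in D\}.
\]
The same formula gives $H_\tau|_v$ if $-p_j$ is also removed from $Q_j$ for each $j\le m$. In particular, both classes vanish at $v$ unless $v$ satisfies $\tau$.
\end{prop}

\begin{proof}
Regard the $y_i$ as general complex numbers, and put
\[
G_j(z):=\prod_{q>t_j}(z+\xi_q)\Big/\prod_{p<t_j}(z+\xi_p).
\]
By (\ref{chern}), the expansion of $G_j$ at infinity is $\sum_r c(j)_r|_v\,z^{-a_j-b_j-r}$. Therefore $\Theta_\tau|_v$ is the normalized integral of
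\begin{equation}\label{form}
\prod_{i<j}\Big(1-\frac{z_i}{z_j}\Big)\prod_{(i,j)\in D}\Big(1+\frac{z_i}{z_j}\Big)^{-1}
\prod_j z_j^{\la_j+a_j+b_j}G_j(z_j)\frac{dz_j}{z_j}
\end{equation}
over large circles with $|z_1|<\cdots<|z_\ell|$. By (\ref{data}), this form equals
\[
\frac{\prod_{i<j}(z_j-z_i)}{\prod_{(i,j)\in D}(z_j+z_i)}\prod_j z_j^{k_j-j}G_j(z_j)\,dz_j .
\]

Integrate in the order $z_1,z_2,\ldots$, and suppose that residues have been taken at $z_i=-\xi_{p_i}$ for $i<j$. Since $p_i<t_j$, the factor $z_j-z_i$ cancels a pole of $G_j$. If $(i,j)\in D$, then $-p_i>-t_i\ge t_j$, so the denominator $z_j+z_i$ is cancelled by the numerator of $G_j$. The poles $z_j=-z_h$ with $h>j$ lie outside the contour. The remaining poles are the simple poles $z_j=-\xi_p$ with $p<t_j$ and $p\ne p_1,\ldots,p_{j-1}$. This proves (\ref{sum}).

In type D, divide (\ref{form}) by $\prod_{j\le m}2z_j$. This replaces $\la$ by $\wt\la$ and introduces the factor $2^{-m}$. At $z_j=-\xi_{p_j}$ we have $2z_j=\xi_{-p_j}-\xi_{p_j}$, so the asserted formula is the iterated sum of the residues at the nonzero poles. For $j=\ell,\ldots,1$ in turn, rewrite the $j$th summation as the integral over the $j$th circle, minus the residue at $z_j=0$ if $j\le m$.

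When this residue is taken, the variables $z_i$ with $i<j$ have nonzero values, and each contributes $(z_j-z_i)/(z_j+z_i)=-1$. The factors involving $z_j/z_h$ with $h>j$ become $1$. The value of $z_j^{k_j-j}G_j(z_j)$ at zero is $\varepsilon_j|_v$, because $\prod_{q>0}\xi_q/\prod_{p<0}\xi_p=(-1)^{s(v)}$. So subtracting the residue gives a term in which all factors involving $z_j$ are replaced by $(-1)^j\varepsilon_j|_v$. The result is (\ref{eta}).
\end{proof}

\subsection{Bad pairs}

Let $C$ be a chain of lattice points. For each positive value of $r_w$ on $C$, take the least point of $C$ where it is attained. These points and values form a nested system $\tau(w,C)$. By Lemma \ref{ess}(a), it defines $w$ if $\Ess(w)\subset C\cup-C$.

For a dot $p$, let $p_+$ be the least element of $C$ greater than $p$. An inequality involving $p_+$ is considered false if there is no such element. We write $[\,\cdot\,]$ for the truth value of a statement.

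\begin{cor}\label{exact}
If $\tau=\tau(w,C)$, then $\Theta_\tau|_w$ is the product of the forms $\chi(p,p')$ with $p+p'<0$, taken with exponent
\[
[p_++p'<0]+[p+p'_+<0]-[p_++p'_+\le0]
\]
if $p\ne p'$, and with exponent $[p_++p<0]$ if $p=p'$. The same holds for $H_\tau|_w$, with the last exponent replaced by $[p_++p<0]-[p_+\le0]$.
\end{cor}

\begin{proof}
In every term of (\ref{sum}), the $p_j$ with $j\le k^i$ are all the dots less than $t^i$. Hence $t_j=(p_j)_+$, and the terms differ only by permutations within the blocks $k^{i-1}<j\le k^i$. The product over the sets $Q_j$ is the same in all terms, and is the stated one. The remaining factors contribute, for each block, the symmetrization of $\prod_j z_j^{k^i-j}/\prod_{j<h}(z_j-z_h)$, which is $1$.
\end{proof}

Call a pair of dots $p,p'$, possibly equal, \emph{bad} for $C$ if
\[
p_++p'<0,\qquad p+p'_+<0,\qquad p_++p'_+\not\le0 .
\]

\begin{prop}\label{good}
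Suppose that $\Ess(w)\subset C\cup-C$ and that no pair of distinct dots is bad for $C$. Let $\tau=\tau(w,C)$. Then $\Theta_\tau=[X_w]$ in type C, and $\Theta_\tau=2^{s(w)}[X_w]$ in type B. If there are no bad pairs at all, then $H_\tau|_w=[X_w]|_w$ in type D.
\end{prop}

\begin{proof}
If $p+p'<0$, then Lemma \ref{ess}(c) gives $p_++p'<0$ or $p+p'_+<0$. The inequality $p_++p'_+\le0$ implies both of these, and the converse holds unless the pair is bad. So Corollary \ref{exact} and (\ref{diag}) give the three identities at the fixed point $w$. In particular the degrees agree. Now apply Proposition \ref{loc} and Lemma \ref{support}.
\end{proof}

\section{Tractable elements: Types B and C}\label{Ctheory}

\subsection{Spines and the main theorem}

Join two points of $\Ess(w)$ by an edge if they are incomparable. A point comparable to both ends of an edge is less than both or greater than both. Hence the components of this graph are totally ordered, each lying entirely below the next.

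Let $A$ be a spine and let $K$ be a component with more than one point. Then $K$ is the disjoint union of the chains
\[
K\cap A=\{e_1<\cdots<e_r\}\quad\text{and}\quad K\cap-A=\{\ov e_1<\cdots<\ov e_s\}.
\]
The graph has no triangles, so there are no relations $x\nwarrow y\nwarrow z$ in $K$. By connectedness, either all edges of $K$ have the form $e_i\nwarrow\ov e_j$, or all have the form $\ov e_j\nwarrow e_i$. In the first case we call $K$ \emph{upper}; then $-K$ is upper as well, and $e_1$ lies strictly left of every $\ov e_j$. Transposition exchanges the two cases.

\begin{lemma}\label{N}
Let $K$ be upper. If $\ov e_j\le e_{i+1}$ and $a(e_i)<a(\ov e_j)$, then the dots in the columns just left of $\ov e_j$ and of $-e_{i+1}$ collide along $A$.
\end{lemma}

\begin{proof}
The points $e_i$ and $e_{i+1}$ have a common neighbor $\ov e_h$. Otherwise $e_1,\ldots,e_i$ and the points $\ov e_l\le e_{i+1}$ would all be less than the remaining points of $K$, and $K$ would be disconnected. Now take $(e,f,e',f')=(e_i,e_{i+1},-\ov e_h,-\ov e_j)$ in Definition \ref{tract}.
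\end{proof}

\begin{prop}\label{construct}
Suppose that no two distinct dots collide along the spine $A$. Then there is a chain $C\supset A$ such that every bad pair for $C$ collides along $A$. Each coordinate of a point of $C$ is the corresponding coordinate of an essential corner.
\end{prop}

\begin{proof}
Call the lattice points with the last property \emph{grid points}. Let $K_{\min}$ and $K_{\max}$ be the componentwise minimum and maximum of a component $K$. If $K$ is upper, draw a path from $K_{\min}$ through $e_1,\ldots,e_r$, going from each point to the next first right and then up. Its part before $e_1$ is vertical. For the other components with more than one point, go first up and then right. Let $C$ consist of the grid points on these paths, together with $K_{\min}$ and $K_{\max}$ for all components $K$.

Let $p,p'$ be a bad pair, and put $q:=-p'$, $t:=p_+$, and $\ov t:=-p'_+$. Then $t$ is the least point of $C$ greater than $p$, and $\ov t$ is the greatest point of $-C$ less than $q$. Both lie between $p$ and $q$, and $t\not\le\ov t$. So no point of $C\cap-C$ lies between $p$ and $q$. It follows that $t$ and $\ov t$ lie between $K_{\min}$ and $K_{\max}$ for a single component $K$, and differ from both. We may assume that $K$ is upper.

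The part of $-C$ containing $\ov t$ runs through $\ov e_1,\ldots,\ov e_s$ to $K_{\max}$, going first up and then right. Let $t'$ be the grid point preceding $t$ on its path, and $\ov t'$ the one following $\ov t$. Then
\begin{equation}\label{outside}
p\not<t'\qquad\text{and}\qquad \ov t'\not<q .
\end{equation}

Suppose that $a(t)>a(\ov t)$. By (\ref{outside}), the steps $t'\to t$ and $\ov t\to\ov t'$ are both vertical. They lie on vertical segments ending at some $e_i$ and starting at some $\ov e_j$, respectively. Then $a(\ov e_j)<a(e_i)$, so $\ov e_j<e_i$. If $e_{i-1}$ and $\ov e_{j+1}$ exist, then $b(e_{i-1})<b(p)<b(q)<b(\ov e_{j+1})$, so $e_{i-1}<\ov e_{j+1}$. Thus $e_1,\ldots,e_{i-1},\ov e_1,\ldots,\ov e_j$ are less than the remaining points of $K$, which is impossible.

Hence $b(t)>b(\ov t)$, and (\ref{outside}) shows that both steps are horizontal. There are therefore consecutive points $e<f$ of $K\cap A$ and $\ov f<\ov e$ of $K\cap-A$ with $e\le t\le f$ and $\ov f\le\ov t\le\ov e$, such that
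\[
a(e)<a(p)<a(q)<a(\ov e),\qquad b(e)=b(t)>b(\ov t)=b(\ov e).
\]
We claim that $f<q$. By central symmetry the claim also gives $p<\ov f$, and then $p$ and $p'$ collide, with $e'=-\ov e$ and $f'=-\ov f$.

By Lemma \ref{interp} there is a corner $g$ with $e,p\le g\le f,q$. It satisfies $a(e)<a(g)$ and $g\nwarrow\ov e$. If $g$ is essential, then $g\in K\cap A$, so $g=f$ and the claim holds. Otherwise $g=\pm(\al,\be)$ is redundant. Then $g^*\nwarrow\ov e$, so $g^*\in K\cap A$ and $-g^*=(\al,-\be)\in K\cap-A$.

If $g=(\al,\be)$, then $-g^*\le f$ and $a(e)<\al$. Lemma \ref{N} gives colliding dots with abscissae $\al-\frac12>0$ and $-a(f)-\frac12<0$, contrary to the hypothesis. So $g=(-\al,-\be)$. Then $g^*>e$, and hence $g^*\ge f$. The point $-g^*$ is higher than $\ov e$ in the chain $-A$, so $a(q)<a(\ov e)\le\al$. As $q>g$ and no dot lies between $g$ and $-g$, we get $b(q)>\be$. Thus $q>g^*\ge f$, which proves the claim.
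\end{proof}

\begin{prop}\label{converse}
Suppose that $\tau$ defines $w$. If $\Theta_\tau$ is a nonzero constant multiple of $[X_w]$ in type B or C, then $w$ is tractable. If $H_\tau=[X_w]$ in type D, then $w$ is strictly tractable.
\end{prop}

\begin{proof}
By Lemma \ref{ess}(b), the essential corners $t^i$ with $k^i=r_w(t^i)$ form a spine $A$. Suppose that $p$ and $p'$ collide along $A$, and consider any term of (\ref{sum}) at $v=w$. For each $g\in A$, the dots less than $g$ are exactly $p_1,\ldots,p_{r_w(g)}$. Hence $p=p_i$ and $p'=p_j$, where $e\le t_i\le f$ and $e'\le t_j\le f'$. It follows that $t_i+t_j\not\le0$, that $-p'\in Q_i$, and that $-p\in Q_j$. So $\chi(p,p')$ occurs twice in the numerator if $p\ne p'$, and once if $p=p'$. This is also true in type D.

A factor of the $h$th denominator is proportional to $\chi(p,p')$ only if $P_h\cup\{p_h\}$ contains both $p$ and $-p'$, or both $p'$ and $-p$. In the first case $h\le i$, and so $-p'<t_h\le f<-p'$, which is absurd. The second case is the same. Therefore the restriction to $w$ is divisible by $\chi(p,p')^2$ if $p\ne p'$, and by $\chi(p,p)$ if $p=p'$. By (\ref{diag}), the former is impossible in all types, and the latter is impossible in type D.
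\end{proof}

\begin{proof}[Proof of Theorem CB]
Propositions \ref{construct} and \ref{good} show that (a) implies (b) and (c), with flags consisting of descents. Proposition \ref{converse} gives the converse implications.
\end{proof}

\subsection{Split sets of corners}

Say that a centrally symmetric set $S$ of lattice points \emph{splits} if there is a centrally symmetric chain of lattice points $z_0\le\cdots\le z_r$ with two properties. First, $S$ lies in the union of the boxes $[z_{i-1},z_i]$. Second, each box can be cut by a vertical or horizontal line so that the points of $S$ in each of the two closed parts form a chain. The lines may be chosen symmetrically; in a central box the parallel coordinate axis will do.

\begin{prop}\label{split}
If the set of all corners of $w$ splits, then $w$ is strictly tractable. If $w$ is strictly tractable, then $\Ess(w)$ splits. The three conditions are thus equivalent when $w$ has no redundant corner, for instance when $|w_1|=1$.
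\end{prop}

\begin{proof}
Suppose that the corners split. Let $C$ consist of the $z_i$ other than $\pm(n,n)$, and the corners in the left or lower part of each box. Then $C$ is a chain and $C\cup-C$ contains every corner.

Suppose that there is a bad pair, and define $p,q,t,\ov t$ as in the proof of Proposition \ref{construct}. No $z_i$ lies between $p$ and $q$, so $t$ and $\ov t$ are corners. Lemma \ref{interp} gives a corner $g$ with $p<g\le t,\ov t$, and $g\ne t$. It lies in the same box as $t$, since no $z_i$ lies between them. Hence $g\in C$, contradicting the minimality of $t$. So $C$ has no bad pairs. A pair colliding along the spine $C\cap\Ess(w)$ would be bad, so $w$ is strictly tractable.

Now let $A$ be a spine without collisions, and take the points $K_{\min}$ and $K_{\max}$ for the $z_i$. Let $K$ be upper. If $e_i<\ov e_j$, then $a(e_i)<a(\ov e_j)$, since otherwise a neighbor of $e_i$ would be incomparable with $\ov e_j$. Thus $a(e_i)<a(\ov e_j)$ unless $\ov e_j\le e_i$. The latter cannot occur, by Lemma \ref{N} applied to the least such $i$. So a vertical line separates the two chains of $K$.
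\end{proof}

\begin{example}
The involution $w=(\ov3,\ov4,\ov1,\ov2)$ has corners $\pm(3,1)$, $\pm(1,3)$, and $0$, and is not amenable, by (A2) below. The proof above gives the chain $(-3,-1)<(0,0)<(1,3)$, that is, the conditions $E_1\subset F_3$, $E_4=F_4$, and $E_5\subset F_7$ in type C. The last one involves two coisotropic bundles. We obtain $[\X_w]=\Theta_\tau$ with $\la=(5,3,2,1,1)$ and $D=\{(i,j)\mid i<j\le4\}$.
\end{example}

\subsection{Comparison with amenable elements}

Given $k\ge0$, call $(w_{k+1},\ldots,w_n)$ the \emph{tail} of $w$. An amenable element $w$ satisfies the following conditions for some $k$.

\smallskip\noindent
(A1) We have $0<w_1<\cdots<w_k$.

\smallskip\noindent
(A2) The tail avoids the pattern $2143$.

\smallskip\noindent
(A3) If $k<i<j<l$ and $w_i<w_l<w_j$, then every integer in $[w_i,w_l]$ occurs in the tail.

\smallskip
Indeed, by \cite[Sec.~5.1]{T3}, $w$ is a modification of an element $\wh w$ which satisfies (A1) and has a $132$-avoiding tail. The tail of $w$ has the pattern of a left modification of a dominant permutation, so (A2) holds by \cite[Thm.~2 and Remark 1]{T3}. A modification permutes values only within maximal intervals of integers occurring in the tail, and creates no inversions. So a violation of (A3) would come from a $132$ pattern in the tail of $\wh w$.

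Call the dots in the first $n-k$ columns \emph{left} dots, their negatives \emph{right} dots, and the others \emph{middle} dots. The middle dots decrease from left to right.

\begin{lemma}\label{chain}
If $w$ satisfies {\em (A1)--(A3)}, then its corners $t$ with $a(t)\le0$ form a chain.
\end{lemma}

\begin{proof}
All these corners have $a(t)\le-k$. Suppose that $e\nwarrow e'$ are two of them. Let $p$ and $x$ be the dots in the row just below $e$ and the column just right of $e$. Let $u$ and $q$ be the dots in the column just left of $e'$ and the row just above $e'$. From left to right they occur in the order $p,x,u,q$, and from bottom to top in the order $u,q,p,x$. The first three are left dots, and so $q$ is a left dot by (A3). This contradicts (A2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
The first assertion follows from Lemma \ref{chain} and Proposition \ref{split}, since Definition \ref{tract} is invariant under transposition.

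Let $\mathcal P_n$ be the set of pairs $(w,k)$ satisfying (A1)--(A3), and let $\mu:=\limsup|\mathcal P_n|^{1/n}$. A pair is determined by the pattern of its tail and by the word $\sigma\in\{+,-,0\}^n$ recording whether $j$, $-j$, or neither occurs in the tail. Call $j$ a \emph{break} if $\sigma_j\ne\sigma_{j+1}$.

For some $\epsilon>0$, the pairs with at least $\epsilon n$ breaks still have growth rate $\mu$. To see this, note that the number of words with fewer breaks has growth rate tending to $1$ as $\epsilon\to0$. There are at most $9^N$ permutations in $S_N$ avoiding $2143$ \cite{W,R}, and this settles the case $\mu>9$. If $\mu\le9$, use the pairs with $132$-avoiding tail. They number $\sum_N\binom nN2^N\frac1{N+1}\binom{2N}N=9^{n+o(n)}$, with at most $4^n$ for each word.

Take such a pair and choose $s$ of its breaks. Insert $00$ into $\sigma$ at each chosen break, append one more $0$, and keep the pattern of the tail. This gives a pair in $\mathcal P_{n'}$, where $n':=n+2s+1$. Let $-n'=\be_0<\cdots<\be_r=n'$ be the heights of the horizontal edges of the square and of the lines between two newly inserted rows. The rows adjacent to these lines contain middle dots.

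Let $U_1\cup\cdots\cup U_i$ be the shortest initial segment of columns containing all left dots below height $\be_i$. Let $M_i$ be the set of columns of the middle dots between heights $\be_{i-1}$ and $\be_i$, and put $L_i:=-U_{r+1-i}$. The dots of $U_i$ lie above $\be_{i-1}$, and the last one lies below $\be_i$. The dots of $L_i$ lie below $\be_i$. Define $w'\in W_{n'}$ by arranging the columns in the order
\[
U_1,\,M_1,\,L_1,\,U_2,\,M_2,\,L_2,\,\ldots,\,U_r,\,M_r,\,L_r .
\]

We show that the corners of $w'$ split. Let $z_i$ be the point of height $\be_i$ between $L_i$ and $U_{i+1}$, with $z_r=-z_0=(n',n')$. Consider a corner $e$ with $a(e)\ge a(z_{i-1})$ which lies left of $M_i$. Every dot left of $e$ and above $\be_{i-1}$ is a left dot. If $b(e)>\be_i$, then the dots in the row just below $e$, the column just right of $e$, and the last column of $U_i$ violate (A3). So $b(e)\le\be_i$. If $a(e)>a(z_{i-1})$, then the column just left of $e$ is in $U_i$, so $b(e)>\be_{i-1}$.

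No corner lies between two columns of $M_i$. By central symmetry, every corner therefore lies in a box $[z_{i-1},z_i]$. The proof of Lemma \ref{chain} shows that the corners in this box to the left of $M_i$ form a chain, and by symmetry so do those to the right. Hence $w'$ is strictly tractable.

The element $w'$ determines the original pair and the chosen breaks. Indeed, the dot in the row just above $\be_{i-1}$ is the last dot of $M_i$, and $M_i$ is the longest run of consecutive columns ending there in which the dots decrease. Its first dot is in the row just below $\be_i$. This recovers all $M_i$ and $\be_i$ by induction. The columns between $M_i$ and $M_{i+1}$ belong to $L_i$ or $U_{i+1}$ according as their dots lie below or above $\be_i$.

There are at least $(\epsilon n/s)^s$ choices of breaks. Taking $s=\lfloor\delta n\rfloor$, we find that $\nu:=\limsup\mathsf t_n^{1/n}$ satisfies $\nu^{1+2\delta}\ge(\epsilon/\delta)^\delta\mu$. For $0<\delta<\epsilon/\mu^2$ this gives $\nu>\mu\ge\limsup\mathsf a_n^{1/n}$.
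\end{proof}

\begin{example}\label{W3}
Four elements of $W_3$ fail (A1)--(A3) for every $k$. Two of them, $(\ov2,3,1)$ and $(\ov3,2,1)$, have inverses satisfying these conditions. The third is $(\ov3,2,\ov1)$, whose corners $\pm(2,0)$, $\pm(0,2)$, $0$ split. The fourth is $(\ov1,3,2)$, which has three pairwise incomparable essential corners and hence no spine. So $47$ of the $48$ elements of $W_3$ are tractable.
\end{example}

\section{Tractable elements: Type D theory}\label{Dtheory}

\subsection{The main theorem}

In type D, the codimension of $X_w$ is
\[
\wt\ell(w):=\sum_{i<j}\big([w_i>w_j]+[w_i+w_j<0]\big).
\]
We continue to write $\ge$ for the Bruhat order of $W_n$.

\begin{lemma}\label{records}
If $v\ge w$, then $\wt\ell(v)\ge\wt\ell(w)$. The elements $v\ge w$ for which equality holds are those obtained from $w$ by negating a set of positive records.
\end{lemma}

\begin{proof}
The Bruhat order is generated by multiplications by reflections which increase the length. The number $\wt\ell(u)$ is the type D length of $u$ or $s_0u$, and $s_0$ preserves the set of positive roots of type D. So a reflection of type D which increases the length in $W_n$ also increases $\wt\ell$. The other steps negate a positive entry $u_j$. This increases $\wt\ell$ by $2\,\#\{i<j\mid |u_i|<u_j\}$, which vanishes exactly when $u_j$ is a record.
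\end{proof}

\begin{prop}\label{expand}
Suppose that $\Ess(w)\subset C\cup-C$ and that $C$ has no bad pairs. Then
\[
H_{\tau(w,C)}=\sum_v m_v\,[X_v],\qquad m_v\in\mathbb Q,
\]
where $v$ runs over the elements obtained from $w$ by negating an even number of positive records. If $r_v=r_w$ on $C$, then $m_v=1$.
\end{prop}

\begin{proof}
The class has degree $\wt\ell(w)$ by Proposition \ref{good}, so the expansion follows from Proposition \ref{loc} and Lemmas \ref{support} and \ref{records}. Its restriction to such a $v$ is $m_v[X_v]|_v$. If $r_v=r_w$ on $C$, then $\tau(w,C)=\tau(v,C)$, and this restriction is a product of forms $\chi(p,p')$ by Corollary \ref{exact}. Unique factorization gives $m_v=1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
If $\tau$ defines $w$, its locus is the union of the $X_v$ with $v\ge w$ and $s(v)\equiv s(w)$ modulo $2$. By Lemma \ref{records}, $X_w$ is the only component of maximal dimension if and only if $w$ has at most one positive record. The theorem now follows from Propositions \ref{construct}, \ref{expand}, and \ref{converse}.
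\end{proof}

\subsection{Amenable elements}

Let $w$ be amenable in type D \cite[Sec.~6.1]{T3}, or satisfy that definition with properness omitted. Multiplying by $s_0$ on either side, we may arrange that $w_1>0$, and that $\ov1$ is an entry if $w_1>1$. Then (A1)--(A3) hold, for the same reasons as in type C. The next result gives the condition that should replace properness.

\begin{cor}\label{amenD}
Suppose that $w$ satisfies {\em (A1)--(A3)}, and let $C$ be its chain of corners with $a\le0$. Then $H_{\tau(w,C)}=\sum_v[X_v]$, summed over the elements $v$ obtained from $w$ by negating an even number of positive records. In particular, $H_{\tau(w,C)}=[X_w]$ if and only if $w$ has at most one positive record.
\end{cor}

\begin{proof}
The proof of Proposition \ref{split} shows that $C$ has no bad pairs. Let $p$ be the dot of a positive record, with $a(p)<0<b(p)$. The open rectangle with opposite vertices $\pm p$ contains no dots, and negating the record changes $r_w$ only inside it. By Proposition \ref{expand}, it suffices to show that it contains no point $t\in C$.

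Suppose that it does. Let $x$ and $u$ be the dots in the row just below $t$ and the column just left of $t$. Since the rectangle is empty, $x<p$ and $b(x)>-b(p)$, while $u<-p$ and $a(u)>a(p)$. Lemma \ref{interp} gives corners $g$ and $g'$ with $x<g<p$ and $u<g'\le t,-p$. Then $g\nwarrow g'$, and both lie in $C$, a contradiction.
\end{proof}

\begin{example}
The element $(\ov3,2,\ov1)$ is not proper, and \cite{T3} shows that the formula given there fails for it. It is strictly tractable by Example \ref{W3}, and its only positive record is $2$. So its class is $H_\tau$ for the chain $(-2,0)<(0,0)<(0,2)$, with $\wt\la=(2,0,1)$, $m=2$, and $D=\{(1,2)\}$. Changing the families of $E_3$ and $F_3$ gives a formula for $(3,2,1)$.
\end{example}

\appendix

\section{Three counterexamples}

\begin{example}\label{exD}
We show that \cite[Thm.~D]{T3} fails for $w=(4,3,\ov2,\ov1)$. No entry equals $2$, so $w$ is proper. Its truncated A-code is $(2,0,0)$, so it is leading, and hence amenable. The data assigned to it in \cite{T3} are the shape $(3,2,1)$ of type $1$, the set $D=\{(1,2)\}$, and the flags $(2,2,1)$ and $(0,0,3)$. The resulting polynomial is
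\[
\tfrac14R^D\,c(1)_3\,c(2)_2\,c(3)_1+\tfrac14c_2(E_4/E_2)\,(1-R_{13})\,c(1)_3\,c(3)_1 .
\]
This is $H_\tau$ for the corners $(-2,0)<(-1,3)$ of $w$, that is, for the conditions $E_2\subset F_4$ and $E_3\subset F_7$. Both $4$ and $3$ are positive records, so by Corollary \ref{amenD} it equals
\[
[X_w]+[X_{(\ov4,\ov3,\ov2,\ov1)}].
\]
The second component is the locus $E_4=F_4$. The gap in \cite{T3} is in Case 3 of the proof of Lemma 13, which does not treat elements containing $\ov2$.

A correct formula for this locus comes from $ws_0=(\ov4,3,\ov2,\ov1)$. This element has one positive record, and its corners $\pm(2,0)$, $\pm(0,3)$, $0$ split.
\end{example}

\begin{example}
It is suggested in \cite[Sec.~5.1]{T3} that the amenable and theta-vexillary elements may coincide. The element $w=(5,1,4,3,\ov2)$ avoids the thirteen patterns of \cite[Thm.~1]{L}, so it is theta-vexillary. It has essential corners $(-3,3)\nwarrow(-1,1)\nwarrow(1,-1)$, so it is not tractable, and hence not amenable.

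Its triple is the system $\tau$ with points $(-4,-1)$, $(-3,3)$, $(-1,4)$ and ranks $1,2,4$. The element $v=(1,2,4,3,\ov5)$ has the same ranks at these points and the same length as $w$. Thus $\Theta_\tau|_v\ne0$ by Corollary \ref{exact}, and $\Theta_\tau\ne[X_w]$. The locus of this triple is reducible.
\end{example}

\begin{example}\label{accident}
The requirement in Theorem CB that $\tau$ define $w$ cannot be dropped. Let $w=(6,1,5,3,\ov4,\ov2)$. Up to sign, its corners are $(-1,1)$, of rank $3$, and the points
\[
(-4,-3)<(-4,-1)<(-3,3)<(-1,3)<(-1,5),
\]
of ranks $1,\ldots,5$. It has the same three incomparable corners as the previous example, so it is not tractable. The displayed chain gives a system $\tau$ with $D=\{(1,2),(1,3),(1,4)\}$ and $\la=(8,6,2,1,1)$, so that $|\la|=18=\ell(w)$.

Suppose that $v$ satisfies $\tau$ and $v\not\ge w$. Then $r_v(-1,1)=2$. In each term of (\ref{sum}), the dots $p_3$ and $p_4$ must occupy the two rows between heights $1$ and $3$. Hence $p_1,p_2<t_1$, and the dots greater than $t_1$ but not greater than $t_2$ are $-p_3$ and $-p_4$. Since $D$ contains $(1,3)$ and $(1,4)$, exchanging $p_1$ and $p_2$ preserves the numerator of the term. It changes the sign of the denominator, so $\Theta_\tau|_v=0$. Lemma \ref{support} and Corollary \ref{exact} now give $\Theta_\tau=[X_w]$ in type C.
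\end{example}

\end{document}
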